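# Limits of quartic multifractality at the spin quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multifractal spectrum $x_q$ of the spin quantum Hall transition is known exactly at $q=0,1,2,3$. Between these points, simulations of the class C network are described by a quartic polynomial with curvature $\gamma\approx2.2\times10^{-3}$, once power-law corrections to scaling are included. We prove that the quartic law and the power-law form of the corrections cannot both be exact. If the moments of the local density of states have a discrete expansion in powers of the system size on one interval of real $q$, however short, then $x_q$ is not a quartic with $\gamma>0$ on that interval. If moments of complex order are admitted, discreteness is needed only up to just beyond the dimension $x^*=\gamma+1/8+1/(256\gamma)\approx1.9$, and this threshold is sharp. For discrete corrections we also bound the terms beyond the quartic from below, and we exclude all polynomial and rational spectra other than the parabola. Independently of this hypothesis, the generalized multifractal exponents obey no polynomial law of bounded degree.

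## I. Introduction

Wavefunctions at a localization transition are multifractal [1]. Their inverse participation ratios scale with the system size as $\overline{P_q}\sim L^{-\tau_q}$, and the moments of the local density of states (LDoS) scale as $\overline{\rho^q}\sim L^{-x_q}$. In two dimensions,

$$\tau_q=2(q-1)-qx_1+x_q .\tag{1}$$

At the spin quantum Hall transition (class C), a mapping to percolation yields $x_1=x_2=1/4$ and $x_3=0$ [2,3]. Symmetry imposes the reciprocity relation $x_q=x_{3-q}$ [4]. It is therefore natural to write

$$x_q=\frac{q(3-q)}{8}\,\bigl[1+8\gamma_q(q-1)(q-2)\bigr].\tag{2}$$

Puschmann, Hernangómez-Pérez, Lang, Bera and Evers [5] determined $\gamma_q$ numerically, treating finite-size effects as a series in powers of $L$. Within their accuracy it is a constant, $\gamma=(2.22\pm0.15)\times10^{-3}$, which makes the spectrum quartic.

Later work has concentrated on the parabola. Karcher et al. showed that the *generalized* exponents of class C are not quadratic [6,7]. Conformal invariance combined with Abelian fusion is known to force a quadratic spectrum [8,9]. Mu, Saberi and Zirnbauer [10] attribute the non-parabolicity seen in class A to finite-size effects, and they expect related complications in class C. These works leave three questions open.

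(a) Can the quartic law be exact?

(b) If it cannot, how large must the omitted terms be?

(c) Could another polynomial, or a rational function, take its place?

We address these questions analytically, without assuming conformal invariance. The answers depend on whether the corrections to scaling are *discrete*, that is, a sum of powers of $L$ with only finitely many terms down to any given order. Our results are as follows.

(i) If the corrections are discrete on a real interval, the quartic law with $\gamma>0$ fails on that interval. A finite order of the expansion suffices.

(ii) If discreteness is also assumed on a segment of the line $\mathrm{Re}\,q=3/2$, any order beyond $L^{-x^*}$ suffices, where

$$x^*=\gamma+\frac18+\frac1{256\gamma}=1.89\pm0.12 .\tag{3}$$

An explicit distribution shows that this threshold is sharp.

(iii) For discrete corrections, the coefficients of $\gamma_q=\sum_j\gamma^{(j)}(q-3/2)^{2j}$ with $\gamma^{(0)}>0$ obey

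$$\sup_{j\ge1}\bigl|\gamma^{(j)}/\gamma^{(0)}\bigr|^{1/j}\ \ge\ 8(3-2\sqrt2)\,\gamma^{(0)}\approx3\times10^{-3}.\tag{4}$$

(iv) For discrete corrections, $q(3-q)/8$ is the only polynomial or rational function that can equal $x_q$ for all real $q$.

(v) The generalized exponents are not polynomials of any bounded degree. This extends Refs. [6,7] from degree two to all degrees, and it does not require discreteness.

Discreteness is the standard form of corrections to scaling at a fixed point without marginal directions [11]. We do not prove it for the network. What we prove is its incompatibility with the quartic law.

The idea of testing a polynomial at complex arguments goes back to Marcinkiewicz [12], and continued multifractal exponents are familiar from point-contact conductances [13]. Marcinkiewicz's theorem does not apply directly, because it concerns an exact characteristic function, whereas $x_q$ is defined through a limit at real $q$. This limit need not commute with analytic continuation, as Appendix C shows. Our main step is to close this gap with an extension theorem for functions of two complex variables.

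## II. Model and methods

**Model.** We use the SU(2) Chalker–Coddington network [14] at criticality. Each link $l$ carries a spinor and an independent Haar-distributed matrix $U_l\in\mathrm{SU}(2)$. The node amplitudes are $\pm1/\sqrt2$. We keep an $L\times L$ square with an absorbing boundary. Its evolution operator $\mathcal U$ has no eigenvalue of modulus one, for any disorder configuration (Appendix A). Hence $G=(1-\mathcal U)^{-1}$ always exists.

**Observable.** Let $e$ be a link at the center. The LDoS at zero energy and its moments are

$$\rho=\tfrac12\,\mathrm{tr}\bigl(G_{ee}+G_{ee}^\dagger-1\bigr),\qquad M_L(q)=\overline{\rho^{\,q}} .\tag{5}$$

Appendix B shows that $M_L$ is an entire function of $q$ and that, for every $L$,

$$M_L(q)=M_L(3-q),\qquad |M_L(q)|\le M_L(\mathrm{Re}\,q).\tag{6}$$

It also shows that $|M_L|\le1$ in the strip $\Omega=\{0<\mathrm{Re}\,q<3\}$.

From now on $L=2^n$. For real $q$ we define

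$$x_q=\liminf_{n\to\infty}\frac{-\ln M_L(q)}{\ln L},\tag{7}$$

so that no limit has to be presupposed. By Hölder's inequality $x_q$ is concave, and it is non-negative on $[0,3]$.

**Discrete corrections.** We call $M_L(q)$ *discrete to depth* $Y$ if, for every $Y'<Y$, there is a finite sum such that

$$M_L(q)=\sum_{j}A_j(\ln L)\,L^{-x^{(j)}}+O(L^{-Y'}).\tag{8}$$

Here the $A_j$ are polynomials, and the exponents $x^{(j)}$ may be complex. No regularity or uniformity in $q$ is required. The definition allows the integer powers of $\ln L$ that occur in logarithmic conformal field theory. A series $L^{-x_q}\sum_ja_jL^{-jy}$, of the type truncated for fitting in Ref. [5], is discrete to infinite depth.

**Method.** We collect all system sizes in the generating function

$$F(q,z)=\sum_{n\ge1}M_{2^n}(q)\,z^n ,\tag{9}$$

which is holomorphic for $q\in\Omega$ and $|z|<1$. Each term of Eq. (8) contributes a rational function of $z$. Discreteness to depth $Y$ therefore makes $F(q,\cdot)$ meromorphic in $|z|<2^Y$.

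For real $q$ the coefficients in Eq. (9) are positive, and the radius of convergence is $2^{x_q}$. By Pringsheim's theorem, $z=2^{x_q}$ is then a singular point.

Let $E\subset\Omega$ be a finite union of closed line segments, and let $h_E$ be its harmonic measure. This function equals $1$ on $E$, vanishes on $\partial\Omega$ and at infinity, and is harmonic in between. It is continuous and strictly positive in $\Omega$. We use the following published result.

> **Extension theorem** [15,16]. Let $f(q,z)$ be holomorphic in $\Omega\times\{|z|<1\}$. Suppose that $f(q,\cdot)$ continues meromorphically to $|z|<R$ for every $q\in E$. Then $f$ continues to a meromorphic function of both variables in $\{q\in\Omega,\ |z|<R^{h_E(q)}\}$.

This is Theorem 4.1 combined with Theorem 1.4 of Ref. [16], applied to the sets $E\subset\Omega$ and $\{|z|<1\}\subset\{|z|<R\}$. Their relative extremal functions are $1-h_E$ and $\max(0,\ln|z|)/\ln R$. For $R=\infty$ the continuation covers $\Omega\times\mathbb C$.

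## III. Moments of complex order

### A. A bound on continued exponents

Throughout, $I\subset(0,3)$ denotes a closed interval of positive length.

**Statement.** *Let $M_L$ be discrete to depth $Y$ on a set $E\supset I$. Let $X$ be holomorphic on a connected open set $V$ with $I\subset V\subset\Omega$. Suppose that $X=x_q$ on $I$ and that $\mathrm{Re}\,X<Yh_E$ on $V$; the last condition is void for $Y=\infty$. Then*

$$\mathrm{Re}\,X(q)\ \ge\ x_{\mathrm{Re}\,q}\ \ge\ 0\qquad\text{for all }q\in V.\tag{10}$$

**Derivation.** By the extension theorem, $F$ is meromorphic in

$$D=\{q\in\Omega,\ |z|<2^{Yh_E(q)}\}.$$

Let $\Sigma$ be the set of its poles and points of indeterminacy. This is a closed analytic subset of $D$.

We first find a region that $\Sigma$ avoids. The function $x_s$ is concave, non-negative on $(0,3)$ and finite on $I$. It is therefore finite and continuous on $(0,3)$. For $s_1<\mathrm{Re}\,q<s_2$ we have $|M_L(q)|\le M_L(s_1)+M_L(s_2)$. Hence the series (9) converges locally uniformly in $|z|<2^{x_{\mathrm{Re}\,q}}$, and $\Sigma$ does not enter this region.

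In particular, $\Sigma$ meets each line of constant $q$ in a discrete set. Away from that set, $F$ is the analytic continuation of the series along the line. For $q\in I$ the point $(q,2^{x_q})$ lies in $D$ and is singular by Pringsheim's theorem. It thus belongs to $\Sigma$.

Now consider the holomorphic map $q\mapsto(q,2^{X(q)})$ from $V$ to $D$. The preimage of $\Sigma$ is a closed analytic subset of $V$, so it is either discrete or all of $V$. It contains $I$, and hence it is all of $V$. Therefore $|2^{X(q)}|\ge2^{x_{\mathrm{Re}\,q}}$ throughout $V$, which is Eq. (10). ∎

The continued exponent need not remain the leading one at complex $q$. The argument only shows that it stays in the spectrum, and this is all we need.

### B. The quartic law

Let $Q(q)$ be the right-hand side of Eq. (2) with constant $\gamma_q=\gamma>0$. Completing the square gives

$$Q(q)=x^*-\gamma\Bigl[(q-\tfrac32)^2+t_*^2\Bigr]^2,\qquad t_*^2=\frac1{16\gamma}-\frac54 ,\tag{11}$$

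with $x^*$ as in Eq. (3). On the symmetry line,

$$Q(\tfrac32+it)=\tfrac18\bigl(\tfrac94+t^2\bigr)\Bigl[1-8\gamma\bigl(t^2+\tfrac14\bigr)\Bigr].\tag{12}$$

For the measured $\gamma$, this function rises from $0.28$ at $t=0$ to its maximum $x^*$ at $t_*\approx5.2$. It is negative at $t_1=(8\gamma)^{-1/2}\approx7.5$.

Let $\Gamma$ be the path that runs from $I$ along the real axis to $3/2$ and then vertically to $3/2+it_1$.

**Main result.** *Suppose that $x_q=Q(q)$ on $I$ for some $\gamma>0$. Then $M_L$ cannot be discrete to depth $Y$ on a set $E\supset I$ if*

$$Y\,\min_{\Gamma}h_E>x^* .\tag{13}$$

**Derivation.** Assume that it is. On $I\cup\Gamma$ the quantity $(q-3/2)^2$ is real, so Eq. (11) shows that $Q$ is real and at most $x^*$ there. By Eq. (13), and because $h_E=1$ on $I$, the open set $\{q\in\Omega:\mathrm{Re}\,Q<Yh_E\}$ contains $I\cup\Gamma$.

Let $V$ be the component of this set that contains $I\cup\Gamma$, and take $X=Q$. Equation (10) gives $Q(3/2+it_1)\ge0$. Equation (12), however, gives

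$$Q(\tfrac32+it_1)=-\tfrac{\gamma}{4}\bigl(\tfrac94+t_1^2\bigr)<0 .$$

This is a contradiction. ∎

Two choices of $E$ are of interest.

**Real moments only.** For $E=I$ the minimum in Eq. (13) is positive. A finite depth, though a large one, is thus incompatible with the quartic law. This is result (i). It uses no information about the moments outside $I$ beyond Eq. (6) and the bound in the strip.

**Including the symmetry line.** For $E=I\cup\Gamma$ we have $h_E=1$ on $\Gamma$, and the condition becomes $Y>x^*$. This is result (ii). By Eq. (6), the moments on the symmetry line are the real numbers $\overline{\rho^{3/2}\cos(t\ln\rho)}$.

**Discussion.** Appendix C constructs a probability distribution that obeys reciprocity exactly, has the spectrum $Q$, and is discrete to depth $x^*$ on $I\cup\Gamma$. For $0<q<3$ its first correction is proportional to $L^{-x^*}(\ln L)^{-1/2}$, which signals the edge of a continuum of scaling dimensions. Positivity and reciprocity alone therefore cannot lower the threshold.

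This also clarifies what the analysis of Ref. [5] can resolve. Relative to the leading term, the correction in this example decays with an exponent $x^*-x_q\gtrsim1.6$. It would be hidden beneath the fitted corrections, which have $y\approx1$.

Result (ii) applies to the participation ratios as well. Put $\widetilde M_L(q)=L^{7q/4-2}\,\overline{P_q}$, which scales as $L^{-x_q}$ by Eq. (1). In the strip $1<\mathrm{Re}\,q<2$, normalization gives $|\widetilde M_L|\le L^{3/2}$. The derivation carries over for $I\subset(1,2)$ after rescaling $z$, provided $\Gamma$ is prolonged until $Q<-3/2$. We do not propose discreteness to infinite depth for this observable, since the bound $P_q\le1$ terminates its spectrum at large $q$.

### C. Size of the higher-order terms

Suppose that $M_L$ is discrete to infinite depth on an interval around $3/2$. Suppose also that on this interval

$$\gamma_q=\sum_{j\ge0}\gamma^{(j)}(q-\tfrac32)^{2j},\qquad\gamma^{(0)}>0 .$$

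We apply Eq. (10), taking for $V$ the part of the disc of convergence that lies in $\Omega$. For every $t>0$ inside this disc, Eq. (2) then gives

$$\sum_{j\ge0}(-1)^j\gamma^{(j)}t^{2j}\ \le\ \frac1{8t^2+2}\ <\ \frac1{8t^2}.\tag{14}$$

Let $\epsilon$ denote the supremum in Eq. (4). The main result excludes $\epsilon=0$, and there is nothing to prove if $\epsilon=\infty$. Otherwise the series converges for $v=\epsilon t^2<1$, and the left-hand side of Eq. (14) is at least $\gamma^{(0)}[1-v/(1-v)]$. Hence

$$\epsilon\ \ge\ 8\gamma^{(0)}\,\frac{v(1-2v)}{1-v}\qquad(0<v<1).$$

Choosing $v=1-1/\sqrt2$ yields Eq. (4).

If the series is truncated after $j=1$, then Eq. (14) at $t^2=1/(4\gamma^{(0)})$ also fixes the sign of the sextic term:

$$\gamma^{(1)}\ \ge\ 2\bigl(\gamma^{(0)}\bigr)^2\approx1.0\times10^{-5}.\tag{15}$$

A term of this minimal size changes $\gamma_q$ by about 2% at $|q-3/2|=2$. The uncertainty quoted in Ref. [5] is about 7%, so our bounds are consistent with those data.

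## IV. Closed forms on the full spectral range

### A. Polynomial and rational spectra

**Statement.** *Let $M_L$ be discrete to infinite depth on some interval $I$. Suppose that $|x_q|\le C(1+|q|)^d$ for all real $q$, and that $x_q$ is the restriction to the real axis of a function $X$ that is meromorphic in the plane. Then $x_q=q(3-q)/8$.*

Polynomial and rational spectra satisfy the last two conditions automatically, so this statement contains result (iv).

**Derivation.** Since $x_s$ is finite for all real $s$, the function $F$ is holomorphic for small $|z|$ over every vertical strip of finite width. After rescaling $z$, the extension theorem applies to each such strip. Thus $F$ is meromorphic on $\mathbb C^2$.

We repeat the derivation of Sec. III A with $V$ equal to the plane minus the poles of $X$. This gives

$$\mathrm{Re}\,X(q)\ \ge\ x_{\mathrm{Re}\,q}\ \ge\ -C(1+|q|)^d .\tag{16}$$

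Near a pole, $\mathrm{Re}\,X$ would be unbounded below. Hence $X$ is entire, and the Borel–Carathéodory inequality shows that it is a polynomial.

The last step is Marcinkiewicz's. Write $X=-cq^m+\dots$ and suppose that $m\ge3$. Reciprocity makes $m$ even, and concavity gives $c>0$. Along the ray $q=Re^{2\pi i/m}$, the first inequality in Eq. (16) requires $\cos^m(2\pi/m)\ge1$ as $R\to\infty$. This is impossible, so $m\le2$. The values $x_0=x_3=0$ and $x_1=1/4$ then fix the parabola. ∎

Under the same discreteness hypothesis, a real-analytic spectrum of at most polynomial growth is therefore either the parabola or has a singularity at finite complex $q$ that is not a pole. In the second case its expansion about $q=3/2$ has a finite radius of convergence.

### B. Generalized exponents

The generalized exponents $x_\lambda$, with $\lambda=(q_1,\dots,q_n)$, reduce to $x_q$ for $n=1$. Here we assume nothing about finite-size corrections. We use three known facts [7,17].

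1. $x_\lambda$ is invariant under permutations and sign changes of the variables $y_j=q_j-2j+\frac12$.
2. Appending a zero to $\lambda$ leaves $x_\lambda$ unchanged, and $x_{(0)}=0$.
3. For $k\ge1$ entries equal to one, percolation gives $x_{(1^k)}=(4k^2-1)/12$.

**Statement.** *There is no $d$ such that, for every $n$, $x_\lambda$ is a polynomial in $q_1,\dots,q_n$ of degree at most $d$.*

**Derivation.** Suppose there is, and put $m=\lfloor d/2\rfloor$. By the first fact, $x_\lambda$ is a polynomial in the Casimir invariants

$$C_i=\sum_{j=1}^n\Bigl[y_j^{2i}-\bigl(2j-\tfrac12\bigr)^{2i}\Bigr],\qquad i=1,\dots,m .$$

These do not change when a zero is appended, and they are algebraically independent for $n\ge m$. By the second fact, one and the same polynomial therefore serves for all $n\ge m$.

For $\lambda=(1^k,0,\dots,0)$ we have

$$C_i=\sum_{j=1}^k\Bigl[\bigl(2j-\tfrac32\bigr)^{2i}-\bigl(2j-\tfrac12\bigr)^{2i}\Bigr].$$

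This is a polynomial in $k$ for all $k\ge0$. Hence $x_{(1^k)}=\Pi(k)$ for a polynomial $\Pi$ with $\Pi(0)=0$. The third fact forces $\Pi(k)=(4k^2-1)/12$ identically, so that $\Pi(0)=-1/12$. This is a contradiction. ∎

For $d=4$, three exponents already suffice. Here $C_1=-2k^2$ and $C_2=3k^2-8k^4$, so $\Pi$ is a combination of $k^2$ and $k^4$. The values $1/4$ and $5/4$ at $k=1,2$ fix $\Pi=(11k^2+k^4)/48$. This predicts $15/4$ at $k=3$, whereas the exact value is $35/12$.

## V. Summary and outlook

The quartic polynomial of Ref. [5] is an accurate approximation, but it cannot be the spectrum of a critical point with discrete corrections to scaling. An exact quartic would require discreteness to break down no later than the dimension $x^*\approx1.9$ somewhere along the path $\Gamma$. If the corrections are discrete, the measured curvature implies further terms of at least the size given in Eq. (4), and no polynomial or rational function describes the whole spectrum. The generalized exponents admit no polynomial law of bounded degree in any case.

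We have not computed $x_q$ in closed form, and a proof of discreteness for the network remains open. A numerical study of $\overline{\rho^{3/2}\cos(t\ln\rho)}$ would be informative, since this moment probes the continued exponent where the quartic law begins to turn over.

The method of Sec. III needs only positive moments with a power-law bound in a strip, so it also applies to other Anderson transitions. For class A, logarithmic corrections of the kind reported in Ref. [10] would violate the discreteness hypothesis.

## Appendix

### A. Absence of bound states

Suppose that $\mathcal U\psi=\mu\psi$ with $|\mu|=1$ and $\psi\ne0$. Then no weight leaves through the boundary. Extended by zero, $\psi$ is a finitely supported eigenvector of the infinite network.

Draw the links diagonally. Among the occupied links, choose one whose right endpoint lies furthest to the right. The two links to the right of this node are empty, and one of them is incoming while the other is outgoing. All node amplitudes are nonzero, so the empty outgoing link forces the incoming link on the left to be empty. Both inputs of the node then vanish, and so do both outputs. This contradicts the choice of the link.

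The same argument applies if the link $e$ is made absorbing.

### B. Reciprocity at finite size

The mechanism is that of Refs. [4,8]; we give the details for the present geometry.

Summing over returns to $e$ gives $G_{ee}=(1-U_er)^{-1}$. The first-return amplitude $r$ does not depend on $U_e$, and its path sum converges by Appendix A. It is a real linear combination of SU(2) matrices, so it equals a number $a\ge0$ times an SU(2) matrix.

Flux conservation gives $a\le1$. If $a=1$, the choice $U_e=r^{-1}$ would produce a bound state. Hence $a<1$, and by compactness this holds uniformly in the disorder at fixed $L$.

Denote the eigenvalues of $U_er$ by $ae^{\pm i\theta}$. Then

$$\rho(\theta)=\frac{1-a^2}{1-2a\cos\theta+a^2}.$$

At fixed $L$ this is bounded above and away from zero, so $M_L$ is entire. For given $a$, the angle $\theta\in[0,\pi]$ has the density $(2/\pi)\sin^2\theta$.

The substitution $e^{i\theta'}=(a-e^{-i\theta})/(1-ae^{-i\theta})$ maps $[0,\pi]$ onto itself and satisfies

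$$\rho(\theta')=1/\rho(\theta),\qquad\sin\theta'=\rho(\theta)\sin\theta,\qquad|d\theta'|=\rho(\theta)\,|d\theta| .$$

It turns the average of $\rho^q$ into the average of $\rho^{3-q}$. Thus $M_L(3)=M_L(0)=1$, and Hölder's inequality gives $M_L\le1$ on $[0,3]$. The second relation in Eq. (6) follows from $|\rho^q|=\rho^{\mathrm{Re}\,q}$.

### C. Sharpness of the threshold

Let $0<\gamma<1/20$, so that $t_*$ is real. Put $\ell=\ln L$ and $\sigma=q-3/2=s+it$, and define

$$w(\sigma)=L^{-Q}=L^{-x^*}e^{\ell\gamma(\sigma^2+t_*^2)^2}.$$

Fix $c>3/2$. Let $\mathcal C$ consist of the two rays from $c$ in the directions $e^{\pm i\pi/4}$, oriented upward. The function $w$ decays rapidly along both rays. For $u>0$ define

$$p(u)=p(-u)=\frac1{2\pi i}\int_{\mathcal C}w(\sigma)\,e^{-\sigma u}\,d\sigma .$$

**Positivity.** The phase of the integrand is $t\,[4\ell\gamma s(s^2-t^2+t_*^2)-u]$. For each $t$ the bracket has exactly one positive root $s(t)$. This root is smooth and even in $t$, and it is asymptotic to $|t|$.

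Deform $\mathcal C$ to the curve $s(t)+it$. On this curve the integrand is positive and even in $t$. The contribution of $s'(t)$ to $d\sigma$ is odd and drops out. Hence $p>0$.

**Moments.** For $|\mathrm{Re}\,\sigma_0|<c$, integration over $u$ gives

$$m(\sigma_0)\equiv\int_{-\infty}^{\infty}p(u)e^{\sigma_0u}\,du=\frac1{2\pi i}\Bigl(\int_{\mathcal C}+\int_{-\mathcal C}\Bigr)\frac{w(\sigma)\,d\sigma}{\sigma-\sigma_0},$$

where $-\mathcal C$ is the image of $\mathcal C$ under $\sigma\to-\sigma$.

Close the contour along the two branches of the hyperbola $t^2=s^2+t_*^2$. On these branches $w=L^{-x^*}e^{-4\ell\gamma s^2t^2}$. For $\sigma_0$ between the branches, the residue theorem and Laplace's method give

$$m(\sigma_0)=w(\sigma_0)-\frac{L^{-x^*}\,[1+o(1)]}{2\sqrt{\pi\gamma\ln L}\,\bigl(t_*^2+\sigma_0^2\bigr)} .$$

For $\sigma_0=it$ with $|t|>t_*$ the residue is absent, and $m=O(L^{-x^*})$. At $|t|=t_*$, a small deformation of the hyperbola gives $m=O(L^{-Y'})$ for every $Y'<x^*$.

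Finally, let $\rho=e^u$, where $u$ has the probability density $p(u)e^{-3u/2}/m(-3/2)$. Since $Q(0)=0$, the normalization is $m(-3/2)=1+O(L^{-x^*}\ell^{-1/2})$. The moments are

$$\overline{\rho^q}=m(q-\tfrac32)\big/m(-\tfrac32).$$

They obey reciprocity exactly, because $p$ is even. They have the spectrum $Q$ on $[0,3]$, and they are discrete to depth $x^*$ on $I\cup\Gamma$. The strict inequality $Y>x^*$ in result (ii) therefore cannot be relaxed. We do not claim that any network realizes this distribution.

## References

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] I. A. Gruzberg, A. W. W. Ludwig, and N. Read, Phys. Rev. Lett. **82**, 4524 (1999).

[3] A. D. Mirlin, F. Evers, and A. Mildenberger, J. Phys. A **36**, 3255 (2003).

[4] I. A. Gruzberg, A. W. W. Ludwig, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. Lett. **107**, 086403 (2011).

[5] M. Puschmann, D. Hernangómez-Pérez, B. Lang, S. Bera, and F. Evers, arXiv:2104.12079.

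[6] J. F. Karcher, N. Charles, I. A. Gruzberg, and A. D. Mirlin, Ann. Phys. **435**, 168584 (2021).

[7] J. F. Karcher, I. A. Gruzberg, and A. D. Mirlin, arXiv:2203.12617.

[8] R. Bondesan, D. Wieczorek, and M. R. Zirnbauer, arXiv:1612.04109.

[9] J. Padayasi and I. A. Gruzberg, arXiv:2306.07340.

[10] S. Mu, A. A. Saberi, and M. R. Zirnbauer, arXiv:2606.21679.

[11] F. J. Wegner, Phys. Rev. B **5**, 4529 (1972).

[12] J. Marcinkiewicz, Math. Z. **44**, 612 (1939).

[13] M. Janssen, M. Metzler, and M. R. Zirnbauer, Phys. Rev. B **59**, 15836 (1999); R. Klesse and M. R. Zirnbauer, Phys. Rev. Lett. **86**, 2094 (2001).

[14] V. Kagalovsky, B. Horovitz, Y. Avishai, and J. T. Chalker, Phys. Rev. Lett. **82**, 3516 (1999).

[15] W. Rothstein, Math. Z. **53**, 84 (1950); M. V. Kazaryan, Math. USSR-Sb. **28**, 481 (1976).

[16] M. Jarnicki and P. Pflug, arXiv:math/0209207.

[17] I. A. Gruzberg, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).
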